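\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{theorem}

\def\len{\operatorname{len}}
\def\coker{\operatorname{coker}}
\def\Tor{\operatorname{Tor}}
\def\SL{\operatorname{SL}}
\def\typeF{\mathrm{F}}
\def\bsa{{\boldsymbol{a}}}
\def\calA{\mathcal A}
\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\phi{\varphi}
\def\epsilon{\varepsilon}

\begin{document}
\title{Homology growth of groups at infinitely many primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

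\begin{abstract}
For each $n\ge4$, we construct a residually finite group of type $\typeF_n$ whose rational homology growth is zero through degree $n$, and whose mod $p$ homology growth in degree two is positive for every prime $p$. The growth can be made at least a constant times $p^{-1-\epsilon}$, and the exponent $1$ cannot be attained. We also prove that every recursively enumerable set of primes occurs as the set of primes at which such a group has positive growth.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a residually finite group of type $\typeF_n$, that is, one with a classifying space whose $n$-skeleton is finite. Fix a chain $G_1\supseteq G_2\supseteq\cdots$ of normal subgroups of finite index with trivial intersection. The \emph{homology growth} of $G$ over a field $K$ is
\[
\beta_j(G;K)=\lim_{i\to\infty}\frac{\dim_KH_j(G_i;K)}{[G:G_i]}\,,
\]
provided the limit exists. For $K=\QQ$ and $j<n$, it exists and is the $L^2$-Betti number $b_j^{(2)}(G)$, by a theorem of L\"uck \cite{Lueck}. Call a prime $p$ \emph{exceptional} in degree $j$ if the growth over $\FF_p$ is larger than that over $\QQ$. We prove that, for each $n\ge4$, there is a group of type $\typeF_n$ for which every prime is exceptional in degree two, Theorem~\ref{thm:main}.

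The question behind this is whether a group can have infinitely many exceptional primes in a fixed degree. Avramidi, Okun, and Schreve \cite{AOS1} computed the homology growth of right-angled Artin groups, and found that it depends on the field. The exceptional primes there come from the torsion in the homology of a finite flag complex, so they are finite in number; the same holds in the calculations of Fisher, Hughes, and Leary for Artin kernels \cite{FHL}. More generally, for a finite complex whose fundamental group embeds in a right-angled Artin group, the lower homology growth over $\FF_p$ agrees with the $L^2$-Betti number for almost all $p$, \cite{AOS2}. We know of no earlier example of a group of type $\typeF_{j+1}$ with infinitely many exceptional primes in degree $j$.

The closest earlier result concerns complexes rather than groups: Grabowski and Schick \cite{GS} constructed a finite complex whose homology growth takes infinitely many values as the field varies. Our results go beyond theirs in three respects. First, the growth is that of the group itself, and the group may be taken of type $\typeF_n$ for any given $n$. Second, we determine how slowly the excess at $p$ can decay: it can be at least a constant times $p^{-1-\epsilon}$, but not a constant times $p^{-1}$. Third, the exceptional primes may form any prescribed recursively enumerable set, Theorem~\ref{thm:sets}. Our groups contain torsion, and we do not settle the question for groups with a finite classifying space; see Remark~\ref{rem:open}.

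The proof combines two existing techniques. One is the decomposition of an operator on a lamplighter group into finite blocks, due to Dicks and Schick \cite{DS}; Grabowski \cite{Grabowski} showed how to prescribe the blocks by means of a machine, and this was adapted to positive characteristic in \cite{GS}. The other is the comparison of the homology of a right-angled Artin group with that of its flag complex, as in Davis and Leary \cite{DL} and in \cite{AOS1}. We apply the comparison equivariantly, to an infinite flag complex. The resulting groups are graph-wreath products in the sense of Kropholler and Martino \cite{KM}.

Section~\ref{sec:growth} has estimates on homology growth, and the construction of a matrix over a group ring from an automaton. In Section~\ref{sec:main} we turn such a matrix into a group, and prove the main result. Section~\ref{sec:examples} gives explicit values, a calculation of the torsion in integral homology, and the optimality of the rate. Prescribed sets of primes are treated in Section~\ref{sec:sets}.

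\section{Homology growth}
\label{sec:growth}

Throughout, the coefficient ring $K$ is either a field or a ring $\ZZ/p^e\ZZ$, and $\len$ denotes length over $K$. An endomorphism of a module of finite length has kernel and cokernel of equal length.

\begin{definition}
A \emph{residual chain} in an infinite group $G$ is a descending sequence $(G_i)$ of normal subgroups of finite index, with trivial intersection. Set
\[
U_i=K[G_i\backslash G]\,.
\]
This is a right $\ZZ G$-module, and $H_j(G_i;K)=\Tor_j^{\ZZ G}(U_i,\ZZ)$. A sequence of real numbers indexed by $i$ is \emph{negligible} if it is $o([G:G_i])$.

We write $\beta_j(G;K)=c$ to mean that $\len H_j(G_i;K)/[G:G_i]$ converges to $c$ for every residual chain. An $r\times r$ matrix $T$ over $\ZZ G$ acts from the right on row vectors in $U_i^r$. We write $\kappa(T;K)=c$ to mean that
\[
\len\ker\big(T\colon U_i^r\to U_i^r\big)/[G:G_i]
\]
converges to $c$ for every residual chain.
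\end{definition}

\begin{remark}
\label{rem:order}
If $g\in G$ has infinite order, then its order $d_i$ in $G/G_i$ tends to infinity. The kernel of $g-1$ on $U_i$ is free of rank $[G:G_i]/d_i$, so it has negligible length. The same is then true for a product of finitely many elements of the form $g-1$, with each $g$ of infinite order.
\end{remark}

\begin{lemma}
\label{lemma:central}
Let $z$ be a central element of infinite order in $G$. Let $C$ be a complex of free $\ZZ G$-modules on which multiplication by $z-1$ is $\ZZ G$-linearly homotopic to zero. If $C_j$ has finite rank, then $H_j(U_i\otimes_{\ZZ G}C)$ has negligible length.
\end{lemma}

\begin{proof}
The endomorphism $z-1$ of $U_i\otimes C_j$ takes cycles to boundaries. Hence the length of the cycles exceeds that of the boundaries by at most the length of the kernel of $z-1$. Now use Remark~\ref{rem:order}.
\end{proof}

The lemma applies, in particular, when $C$ is a free resolution of $\ZZ$.

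We next describe the finite matrices from which our examples are assembled. Let $\calA$ be a finite alphabet with a distinguished letter $\#$. By a \emph{word} we mean a possibly empty word in the letters other than $\#$. Given a tuple of words $w=(w_1,\dots,w_k)$, set
\[
B(w)=\prod_{h=1}^k\{0,1,\dots,|w_h|\}\,.
\]
Number the letters of $\#w_h\#$ from $0$ to $|w_h|+1$. A point $x\in B(w)$ records the positions of $k$ heads. The \emph{current} letter of head $h$ is letter $x_h$ of $\#w_h\#$, and its \emph{next} letter is letter $x_h+1$. These $2k$ letters form the \emph{view} $\bsa(w,x)\in(\calA^2)^k$.

\begin{definition}
An \emph{automaton} with $k$ heads consists of a finite set $Q$ of states, together with integer weights
\[
c(s,\bsa,s',\delta)\qquad\text{ for }s,s'\in Q,\quad\bsa\in(\calA^2)^k,\quad\delta\in\{-1,0,1\}^k\,.
\]
We require the weight to be zero if $\delta_h=-1$ and the current letter of head $h$ is $\#$, or if $\delta_h=1$ and its next letter is $\#$.

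The \emph{configuration graph} of $w$ has vertex set $Q\times B(w)$. It has a directed edge from $(s,x)$ to $(s',x+\delta)$ of weight $c(s,\bsa(w,x),s',\delta)$ whenever this weight is nonzero; the requirement above ensures that $x+\delta\in B(w)$. Let $N_w$ be the weighted adjacency matrix of this graph, and set $M_w=I-N_w$.
\end{definition}

The weight of a directed path is the product of the weights of its edges.

\begin{lemma}
\label{lemma:cyclic}
Suppose each directed cycle in the configuration graph of $w$ passes through a fixed vertex $o$. Let $\sigma$ be the sum of the weights of the paths of positive length that begin and end at $o$, and do not otherwise meet it. Then $\coker M_w\cong\ZZ/(1-\sigma)\ZZ$.
\end{lemma}

\begin{proof}
Listing $o$ first, write $N_w$ in block form as
\[
\begin{pmatrix}n&u\\ v&N'\end{pmatrix}.
\]
The matrix $N'$ is nilpotent, so $I-N'$ is invertible over $\ZZ$. Row and column operations reduce $M_w$ to the direct sum of an identity matrix and the integer
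\[
1-n-u\,(I+N'+N'^2+\cdots)\,v\ =\ 1-\sigma\,.\qedhere
\]
\end{proof}

\begin{notation}
\label{notation}
Let $\ell$ be a prime, and $F$ a finite Abelian $\ell$-group. Suppose we are given nonzero orthogonal idempotents $e(a)\in\ZZ[1/\ell][F]$, for $a\in\calA$, with sum $1$. Let $\pi(a)$ be the rank of the free $\ZZ[1/\ell]$-module $\ZZ[1/\ell][F]\,e(a)$, divided by $|F|$. The numbers $\pi(a)$ are positive, with sum $1$. For a tuple $w$, set $\pi(w)$ to be the product of $\pi(a)$ over all letters $a$ of $\#w_1\#,\dots,\#w_k\#$, counted with repetition. Since
\[
\sum_{m\ge0}(m+1)\,\pi(\#)^2\,(1-\pi(\#))^m=1\,,
\]
one has
\begin{equation}
\label{eqn:total}
\sum_w|B(w)|\,\pi(w)=1\,.
\end{equation}

Set $\Lambda=(F\wr\ZZ)^k$. This group is generated by commuting copies $F_{h,m}$ of $F$, for $1\le h\le k$ and $m\in\ZZ$, and by commuting elements $t_1,\dots,t_k$. Conjugation $g\mapsto t_hgt_h^{-1}$ takes $F_{h,m}$ to $F_{h,m+1}$, and fixes $F_{h',m}$ pointwise for $h'\neq h$. Write $e_{h,m}(a)$ for the copy of $e(a)$ supported on $F_{h,m}$, and $t^x$ for $t_1^{x_1}\cdots t_k^{x_k}$.
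\end{notation}

\begin{proposition}
\label{prop:matrix}
For each automaton with $k$ heads over $\calA$, there is a square matrix $T$ over $\ZZ\Lambda$ with the following property. If $\Gamma$ is a residually finite group containing $\Lambda$, and $T$ is viewed as a matrix over $\ZZ\Gamma$, then
\[
\kappa(T;K)=
\begin{cases}
\sum_w\pi(w)\len\big(K\otimes_\ZZ\coker M_w\big)&\text{ if $\ell$ is a unit in $K$\,,}\\
|Q|&\text{ if $K$ is a field of characteristic $\ell$\,.}
\end{cases}
\]
\end{proposition}

\begin{proof}
For a view $\bsa=\big((a_h,a'_h)\big)_h$, set $e(\bsa)=\prod_he_{h,0}(a_h)\,e_{h,1}(a'_h)$. Let $N$ be the $Q\times Q$ matrix with entries
\[
N_{s,s'}=\sum_{\bsa,\delta}c(s,\bsa,s',\delta)\,e(\bsa)\,t^\delta\,.
\]
Set $T=\ell^d(I-N)$, where $d$ is large enough that the entries of $T$ lie in $\ell\ZZ\Lambda$. The assertion in characteristic $\ell$ is immediate. Assume from now on that $\ell$ is a unit in $K$, so that $T$ may be replaced by $I-N$.

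For a tuple $w$, let $E_w$ be the product of the idempotents $e_{h,m}(a)$, where $0\le m\le|w_h|+1$ and $a$ is letter $m$ of $\#w_h\#$. For $x\in B(w)$, set
\[
E_{w,x}=t^{-x}E_wt^x\,.
\]
This idempotent assigns letter $m$ of $\#w_h\#$ to the site $(h,m-x_h)$. Thus, for each $h$, it specifies the last $\#$ at a site $\le0$, the first $\#$ at a site $\ge1$, and the letters in between. These data determine $(w,x)$. Two distinct pairs $(w,x)$ therefore assign different letters to some common site, and so the $E_{w,x}$ are pairwise orthogonal. Also, $E_{w,x}\,e(\bsa)$ equals $E_{w,x}$ if $\bsa=\bsa(w,x)$, and is zero otherwise.

Fix a residual chain $(\Gamma_i)$, and set $U_i=K[\Gamma_i\backslash\Gamma]$. For $u\in U_iE_w$, the element $ut^x$ lies in $U_iE_{w,x}$, and
\[
(ut^x)\,N_{s,s'}=\sum_\delta c(s,\bsa(w,x),s',\delta)\,ut^{x+\delta}\,.
\]
Hence the submodule
\[
V_w=\bigoplus_{x\in B(w)}\big(U_iE_{w,x}\big)^Q\ \cong\ U_iE_w\otimes_KK^{Q\times B(w)}
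\]
of $U_i^Q$ is stable under $I-N$, which acts on it as $1\otimes M_w$.

The idempotent $E_w$ is supported on a finite product of the groups $F_{h,m}$. For $i\gg0$, this finite group injects into $\Gamma/\Gamma_i$, and $U_i$ is then free over its group algebra. It follows that $U_iE_w$ is a free $K$-module of rank $\pi(w)[\Gamma:\Gamma_i]$ for $i\gg0$.

Let $W$ be a finite set of tuples. The sum of the modules $V_w$, for $w\in W$, is direct. For $i\gg0$, the kernel of $I-N$ on this sum has length
\[
[\Gamma:\Gamma_i]\sum_{w\in W}\pi(w)\len\big(K\otimes\coker M_w\big)\,.
\]
The length of the kernel on $U_i^Q$ exceeds this by at most the colength of the sum, which is
\[
[\Gamma:\Gamma_i]\;|Q|\,\len K\,\Big(1-\sum_{w\in W}|B(w)|\,\pi(w)\Big)\,.
\]
By \eqref{eqn:total}, the last factor tends to zero as $W$ increases.
\end{proof}

\begin{remark}
\label{rem:Bux}
Let $q$ be a power of $\ell$, and let $F$ be the additive group of $\FF_q$. For each $n\ge1$, the group $\Lambda$ embeds in a residually finite group of type $\typeF_n$, as follows. Take distinct monic irreducible polynomials $f_1=y,f_2,\dots,f_n$ in $\FF_q[y]$, and let $H$ be the group of upper triangular matrices in
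\[
\SL_2\big(\FF_q[y,f_1^{-1},\dots,f_n^{-1}]\big)\,.
\]
Bux \cite[Theorem~A]{Bux} proved that if $\Sigma$ is a nonempty finite set of places of a global function field, then the group of $\Sigma$-integral points of a Borel subgroup of a Chevalley group is of type $\typeF_{|\Sigma|-1}$, and not of type $\mathrm{FP}_{|\Sigma|}$. Here $|\Sigma|=n+1$, so $H$ is of type $\typeF_n$. Being finitely generated and linear, $H$ is residually finite by Mal'cev's theorem. The diagonal matrix with entries $y,y^{-1}$, along with the unipotent matrices in $H$ with entries in $\FF_q$, generates a copy of $F\wr\ZZ$. Thus $H^k$ is a group of the required kind.
\end{remark}

\section{Main Theorem}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Let $n\ge4$ be an integer, and let $\epsilon>0$. There exist a residually finite group $G$ of type $\typeF_n$ and a constant $c>0$ such that, for each field $K$ and each $j\le n$, the growth $\beta_j(G;K)$ exists and is independent of the residual chain, and:
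\begin{enumerate}
\item $\beta_j(G;K)=0$ if $K$ has characteristic zero, or if $j\neq2,3$;
\item $\beta_2(G;\FF_p)=\beta_3(G;\FF_p)\ge c\,p^{-1-\epsilon}$ for every prime $p$.
\end{enumerate}
In particular, every prime is exceptional for $G$ in degree two.
\end{theorem}

The passage from matrices to groups is provided by the following proposition, which is used again in Section~\ref{sec:sets}.

\begin{proposition}
\label{prop:group}
Let $\Gamma_0$ be a residually finite group of type $\typeF_n$, where $n\ge4$. Set $\Gamma=\Gamma_0\times\ZZ$, and let $T$ be an $r\times r$ matrix over $\ZZ\Gamma$. There is a residually finite group $G$ of type $\typeF_n$ such that, for each $K$ for which $\kappa(T;K)$ exists, and each $j\le n$, one has
\[
\beta_j(G;K)=
\begin{cases}
\kappa(T;K)&\text{ if $j=2$ or $j=3$\,,}\\
0&\text{ otherwise.}
\end{cases}
\]
\end{proposition}

\begin{proof}
Write $z$ for a generator of the factor $\ZZ$ of $\Gamma$. We first construct a free $\Gamma$-complex whose homology growth is governed by $T$.

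Let $Y$ be a finite wedge of circles with a surjection $\pi_1Y\to\Gamma_0$, and let $L_0$ be the corresponding $\Gamma$-cover of $Y\times S^1$. Wedge $r$ further circles to $Y\times S^1$, and map them trivially to $\Gamma$. The resulting $\Gamma$-cover is connected, and its first homology is $H_1(L_0)\oplus(\ZZ\Gamma)^r$. Each row of $T$, viewed as an element of the second summand, is the class of a loop in this cover. Attach $2$-cells along the projections of these $r$ loops. We obtain a finite complex $X$ with a $\Gamma$-cover $L$, such that the relative chain complex $C(L,L_0)$ is
\[
0\to(\ZZ\Gamma)^r\overset{T}\longrightarrow(\ZZ\Gamma)^r\to0\,,
\]
in degrees $2$ and $1$. Since $L_0$ is the product of a graph with $\RR$, and $z$ acts by translation on $\RR$, Lemma~\ref{lemma:central} applies to $C(L_0)$. The exact sequence of the pair shows that, for each residual chain $(\Gamma_i)$ in $\Gamma$,
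\begin{equation}
\label{eqn:L}
\lim_{i\to\infty}\frac{\len H_m(\Gamma_i\backslash L;K)}{[\Gamma:\Gamma_i]}=
\begin{cases}
\kappa(T;K)&\text{ if $m=1$ or $m=2$\,,}\\
0&\text{ otherwise.}
\end{cases}
\end{equation}
Replace $X$ by the barycentric subdivision of a homotopy equivalent finite simplicial complex, and $L$ by the corresponding cover. Then \eqref{eqn:L} still holds. The complex $X$ is now flag, and hence so are its covers. The group $\Gamma$ acts freely on the simplices of $L$, with finitely many orbits.

Let $A_L$ be the right-angled Artin group of $L$: it has a generator for each vertex, and two generators commute if the vertices are adjacent. The group $\Gamma$ permutes the generators, and we set
\[
G=A_L\rtimes\Gamma\,.
\]

We check that $G$ is residually finite. Elements outside $A_L$ are detected in finite quotients of $\Gamma$. Let $a\neq1$ be an element of $A_L$, written using a finite set $W$ of vertices. There are only finitely many $\gamma\neq1$ in $\Gamma$ for which $\gamma W$ meets $W$ or contains a neighbor of a vertex of $W$. Choose a normal subgroup $\Gamma'$ of finite index that contains none of these, and set $L'=\Gamma'\backslash L$. The full subgraph of $L$ on $W$ maps isomorphically onto a full subgraph of $L'$. The right-angled Artin group of a full subgraph is a retract, so $a$ has nontrivial image under
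\[
G\longrightarrow A_{L'}\rtimes(\Gamma/\Gamma')\,.
\]
The target contains $A_{L'}$ with finite index. As finitely generated right-angled Artin groups are residually finite, so is the target, and the claim follows.

Let $Z$ be the universal cover of the Salvetti complex of $A_L$. Its vertices are the elements of $A_L$, and it has a cube $(a,\tau)$ of dimension $m+1$ for each $a\in A_L$ and each $m$-simplex $\tau$ of $L$. Since $L$ is flag, $Z$ is contractible; see \cite{CD} for finite flag complexes, from which our case follows by taking a union. The group $G$ acts on $Z$ by
\[
a\gamma\cdot(a',\tau)=\big(a\,\gamma(a'),\gamma\tau\big)\,.
\]
There are finitely many orbits of cells. The vertex stabilizers are conjugates of $\Gamma$, and all other cells have trivial stabilizer. A group acting in this way on a contractible complex, with finitely many orbits of cells and with stabilizers of type $\typeF_n$, is of type $\typeF_n$, \cite[Theorem~7.3.1]{Geoghegan}. Hence $G$ is of type $\typeF_n$.

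It remains to compute the growth. One has $C_0(Z)=\ZZ[G/\Gamma]$; let $J$ be the kernel of its augmentation. The modules
\[
P_m=C_{m+1}(Z)=\ZZ G\otimes_{\ZZ\Gamma}C_m(L)\qquad\text{ for }m\ge0
\]
form a free resolution $P$ of $J$. For $m\ge1$ the differential is
\[
\partial\big(1\otimes[v_0,\dots,v_m]\big)=\sum_{s=0}^m(-1)^s(v_s-1)\otimes[v_0,\dots,\widehat{v_s},\dots,v_m]\,.
\]
Let $D$ be the complex $\ZZ G\otimes_{\ZZ\Gamma}C(L)$, with the simplicial differential. For a simplex $\tau$, set $u_\tau=\prod_{v\in\tau}(v-1)$; the factors commute. Define
\[
\phi\colon P\to D\qquad\text{ by }\qquad\phi(g\otimes\tau)=gu_\tau\otimes\tau\,.
\]
This is well defined since $\gamma u_\tau\gamma^{-1}=u_{\gamma\tau}$ for $\gamma\in\Gamma$. It is a map of complexes since $(v-1)u_{\tau\smallsetminus v}=u_\tau$ for $v\in\tau$.

Let $(G_i)$ be a residual chain in $G$, and $U_i=K[G_i\backslash G]$. In bases given by representatives of the orbits of simplices, $\phi$ is diagonal with entries $u_\tau$. Each vertex $v$ has infinite order in $G$, so by Remark~\ref{rem:order} the kernel and cokernel of $U_i\otimes\phi$ have negligible length. Consequently the lengths of
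\begin{equation}
\label{eqn:compare}
\Tor_m^{\ZZ G}(U_i,J)\qquad\text{ and }\qquad H_m\big(U_i\otimes_{\ZZ\Gamma}C(L)\big)
\end{equation}
differ by a negligible amount.

The subgroups $\Gamma_i=\Gamma\cap G_i$ form a residual chain in $\Gamma$. Since $G_i$ is normal, $U_i$ is a direct sum of $[G:G_i]/[\Gamma:\Gamma_i]$ copies of $K[\Gamma_i\backslash\Gamma]$ as a $\ZZ\Gamma$-module. Therefore the length of the second module in \eqref{eqn:compare}, divided by $[G:G_i]$, converges to the limit in \eqref{eqn:L}. For the same reason, Lemma~\ref{lemma:central} applied to $\Gamma$ shows that
\[
\Tor_j^{\ZZ G}\big(U_i,\ZZ[G/\Gamma]\big)=\Tor_j^{\ZZ\Gamma}(U_i,\ZZ)
\]
has negligible length for $j\le n$. By the long exact sequence induced by
\[
0\to J\to\ZZ[G/\Gamma]\to\ZZ\to0\,,
\]
the lengths of $H_j(G_i;K)$ and $\Tor^{\ZZ G}_{j-1}(U_i,J)$ differ by a negligible amount for $1\le j\le n$. This proves the assertion for these $j$, and the case $j=0$ is clear.
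\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a power $q\ge4$ of $2$ such that, with $b=q-1$, the number
\[
\alpha=\log q/\log b
\]
is at most $1+\epsilon$. In Notation~\ref{notation}, take $\ell=2$ and $k=1$, and let $F$ be the additive group of $\FF_q$. The characters of $F$ have values $\pm1$, so its $q$ primitive idempotents lie in $\ZZ[1/2][F]$. Label these by the alphabet $\calA=\{\#,1,\dots,b\}$. Then $\pi(w)=q^{-|w|-2}$.

Consider the automaton with two states $R$ and $R'$, and the following transitions.
\begin{itemize}
\item In state $R$, if the next letter is not $\#$, move right and remain in $R$. The weight is $1$ if the current letter is $\#$, and is $b$ otherwise.
\item In state $R$, if the current letter is $a\neq\#$, pass to $R'$ without moving, with weight $a$.
\item In state $R'$, if the current letter is not $\#$, move left and remain in $R'$, with weight $1$.
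\item In state $R'$, if the current letter is $\#$, pass to $R$ without moving, with weight $-1$.
\end{itemize}
Every directed cycle uses the last transition, and so passes through $o=(R,0)$. For $w=a_1\cdots a_m$, there is one path of first return to $o$ for each $s=1,\dots,m$: it moves right to position $s$, changes state, and comes back. Its weight is $-a_sb^{s-1}$. By Lemma~\ref{lemma:cyclic},
\[
\coker M_w\cong\ZZ/\nu(w)\ZZ\,,\qquad\text{ where }\qquad\nu(w)=1+\sum_{s=1}^ma_sb^{s-1}\,.
\]
As the digits $a_s$ range over $1,\dots,b$, the words of length $m$ give each integer $\nu$ with
\begin{equation}
\label{eqn:range}
\frac{b^m-1}{b-1}<\nu\le\frac{b^{m+1}-1}{b-1}
\end{equation}
exactly once. Thus $\nu$ is a bijection from words to positive integers. Moreover, $b^{m-1}\le\nu(w)\le b^{m+1}$, and since $q=b^\alpha$, this gives
\begin{equation}
\label{eqn:size}
q^{-3}\nu(w)^{-\alpha}\le\pi(w)\le q^{-1}\nu(w)^{-\alpha}\,.
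\end{equation}

Let $T$ be the matrix given by Proposition~\ref{prop:matrix}, and let $\Gamma_0$ be the group $H$ of Remark~\ref{rem:Bux}. Proposition~\ref{prop:group} provides a residually finite group $G$ of type $\typeF_n$ with $\beta_j(G;K)=0$ for $j\le n$ other than $2,3$, and with
\begin{equation}
\label{eqn:value}
\beta_2(G;K)=\beta_3(G;K)=\sum_w\pi(w)\len\big(K/\nu(w)K\big)
\end{equation}
whenever $2$ is a unit in $K$. For a field of characteristic $2$, the common value is $|Q|=2$.

In characteristic zero, each term of \eqref{eqn:value} vanishes. For $K=\FF_p$ with $p$ odd, the word with $\nu(w)=p$ contributes at least $q^{-3}p^{-\alpha}$, by \eqref{eqn:size}. The theorem follows, with $c=q^{-3}$.
\end{proof}

\section{Examples}
\label{sec:examples}

In Examples~\ref{example:values} and~\ref{example:torsion}, $G$ denotes the group constructed in the proof of Theorem~\ref{thm:main}. Proposition~\ref{prop:bound} shows that $\epsilon$ cannot be omitted from that theorem, and Example~\ref{example:complex} gives the corresponding result for finite complexes.

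\begin{example}
\label{example:values}
Let $p$ be an odd prime. Summing \eqref{eqn:size} over the multiples of $p$, one obtains the order of magnitude of the growth:
\[
q^{-3}\zeta(\alpha)\,p^{-\alpha}\le\beta_2(G;\FF_p)\le q^{-1}\zeta(\alpha)\,p^{-\alpha}\,,
\]
where $\zeta$ is the Riemann zeta function. For the exact value, count the multiples of $p$ in the ranges \eqref{eqn:range} and sum by parts. This gives
\[
\beta_2(G;\FF_p)=\frac{q-1}{q^3}\sum_{m\ge0}q^{-m}\left\lfloor\frac{b^{m+1}-1}{p(b-1)}\right\rfloor.
\]
For instance, if $q=4$, then $\beta_2(G;\FF_3)=1/16$ and $\beta_2(G;\FF_5)=1/34$.
\end{example}

\begin{example}
\label{example:torsion}
Let $p$ be an odd prime, and $e\ge1$. We claim that, along each residual chain, the number of summands $\ZZ/p^e\ZZ$ in $H_2(G_i;\ZZ)$ grows linearly in $[G:G_i]$. In other words, the Bockstein homomorphisms of every order from degree three to degree two have linearly growing rank.

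Set $\lambda_{i,e}=\len\big(H_2(G_i;\ZZ)\otimes\ZZ/p^e\ZZ\big)$. By universal coefficients, this differs from $\len H_2(G_i;\ZZ/p^e\ZZ)$ by at most $\len H_1(G_i;\ZZ/p^e\ZZ)$, which is negligible. Writing $v_p$ for the $p$-adic valuation, \eqref{eqn:value} yields
\[
\lim_{i\to\infty}\frac{\lambda_{i,e}}{[G:G_i]}=\sum_w\pi(w)\min\big\{e,\,v_p(\nu(w))\big\}\,.
\]
The number of summands $\ZZ/p^e\ZZ$ is $2\lambda_{i,e}-\lambda_{i,e-1}-\lambda_{i,e+1}$. Divided by the index, it converges to the sum of $\pi(w)$ over the words with $v_p(\nu(w))=e$. This sum is positive.
\end{example}

The next bound is the standard determinant estimate for torsion in the homology of finite covers; we include the short proof.

\begin{proposition}
\label{prop:bound}
Let $G$ be a group of type $\typeF_{j+1}$ with a residual chain $(G_i)$. For each prime $p$, set
\[
\gamma_p=\liminf_{i\to\infty}\frac{\dim H_j(G_i;\FF_p)-\dim H_j(G_i;\QQ)}{[G:G_i]}\,.
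\]
Then $\sum_p\gamma_p\log p$ is finite. In particular, there is no $c>0$ such that $\gamma_p\ge c/p$ for all primes $p$.
\end{proposition}

\begin{proof}
Take a free resolution of $\ZZ$ that has finite rank through degree $j+1$. After tensoring with $\ZZ[G_i\backslash G]$, each of $\partial_j$ and $\partial_{j+1}$ becomes an integer matrix with at most $a[G:G_i]$ rows, each of Euclidean norm at most $C$. Here $a$ and $C\ge1$ do not depend on $i$.

Suppose such a matrix has rank $\rho$ over $\QQ$, and rank $\rho_p$ over $\FF_p$. A nonzero minor of size $\rho$ is divisible by $p^{\rho-\rho_p}$ for each $p$, and has absolute value at most $C^\rho$ by Hadamard's inequality. Hence
\[
\sum_p(\rho-\rho_p)\log p\le a[G:G_i]\log C\,.
\]
The numerator in the definition of $\gamma_p$ is the sum of the differences $\rho-\rho_p$ for the two matrices. Fatou's lemma now gives $\sum_p\gamma_p\log p\le2a\log C$. The last assertion holds since $\sum_p(\log p)/p$ diverges.
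\end{proof}

\begin{example}
\label{example:complex}
Let $H$ and $T$ be as in the proof of Theorem~\ref{thm:main}, and let $Y$ be a finite $2$-complex with fundamental group $H$. Wedge two $2$-spheres to $Y\times S^1$, and attach two $3$-cells according to the rows of $T$. The result is a finite $3$-complex $X$ whose fundamental group $H\times\ZZ$ is metabelian and residually finite.

By Lemma~\ref{lemma:central}, the subcomplex $Y\times S^1$ makes no contribution to homology growth. Hence, along each residual chain, the growth of $X$ over $K$ is $\kappa(T;K)$ in degrees $2$ and $3$, and is zero in the other degrees. All $L^2$-Betti numbers of $X$ vanish by \cite{Lueck}, while its growth over $\FF_p$ is at least $c\,p^{-1-\epsilon}$ for every prime $p$. The proof of Proposition~\ref{prop:bound} applies equally to finite complexes, so the exponent is optimal here as well.
\end{example}

\begin{remark}
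\label{rem:open}
The finite subgroups of $\Lambda$ are essential to the construction, since they supply the idempotents $E_w$. Thus $G$ has no finite classifying space. It is not of type $\typeF_{n+1}$ either, as it retracts onto the group $H$ of Remark~\ref{rem:Bux}. We do not know whether a residually finite group with a finite classifying space can have infinitely many exceptional primes.
\end{remark}

\section{Prescribed sets of primes}
\label{sec:sets}

The automaton of Section~\ref{sec:main} produces each positive integer as the order of a cokernel. With several heads, an automaton can first run a computation, and produce an integer only if the computation halts. We use this to control the set of exceptional primes.

\begin{definition}
A \emph{register machine} has finitely many registers, each holding a nonnegative integer, and a finite list of instructions. An instruction is of one of three kinds:
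\begin{itemize}
\item increase a given register by one, and go to a given instruction;
\item if a given register is zero, go to a given instruction; otherwise decrease it by one, and go to another given instruction;
\item halt.
\end{itemize}
On input $m$, the machine starts at the first instruction, with $m$ in the first register and zero in the others.
\end{definition}

Each recursively enumerable set of nonnegative integers is the set of inputs on which some register machine halts; see \cite{SS} or \cite{Minsky}.

\begin{theorem}
\label{thm:sets}
Let $S$ be a recursively enumerable set of primes, and let $n\ge4$. There is a residually finite group $G$ of type $\typeF_n$ such that, for each field $K$ and each $j\le n$, the growth $\beta_j(G;K)$ exists and is independent of the residual chain, and the following are equivalent:
\begin{enumerate}
\item $\beta_j(G;K)>0$;
\item $j$ is $2$ or $3$, and the characteristic of $K$ belongs to $S$.
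\end{enumerate}
\end{theorem}

Taking $S$ to be nonrecursive, one obtains:

\begin{corollary}
For each $n\ge4$, there is a residually finite group $G$ of type $\typeF_n$ with $b_2^{(2)}(G)=0$, for which no algorithm decides, given a prime $p$, whether $\beta_2(G;\FF_p)$ is zero.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
If $S$ is empty, take $G=\ZZ$. Otherwise, choose $\ell\in S$. In Notation~\ref{notation}, take $F=\ZZ/\ell\ZZ$ and $\calA=\{\#,1\}$, with
\[
e(\#)=\frac1\ell\sum_{g\in F}g\qquad\text{ and }\qquad e(1)=1-e(\#)\,.
\]
A word is then determined by its length. The view tells us, for each head, whether it is at position $0$, and whether it is at the last position.

Fix a register machine that halts precisely on the inputs in $S$. Our automaton has an input head, a clock head, and one head for each register. Its states are $\mathsf{start}$, $\mathsf{load}$, $\mathsf{clear}$, $\mathsf{back}$, $\mathsf{back}'$, and one state for each instruction. The transitions are listed below. Each has weight $1$, and a transition is omitted if it would move some head beyond the last position.
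\begin{enumerate}
\item[(a)] In $\mathsf{start}$, pass to $\mathsf{load}$ if all heads are at $0$. There is no transition otherwise.
\item[(b)] In $\mathsf{load}$, if the input head is not at the last position, move it and the head of the first register one step right. Otherwise pass to the first instruction.
\item[(c)] At an instruction other than halt, carry out the instruction, using the positions of the register heads as the contents of the registers, and move the clock head one step right. At a halt instruction, pass to $\mathsf{clear}$.
\item[(d)] In $\mathsf{clear}$, if some head other than the input head is not at $0$, move the first such head one step left. Otherwise pass to $\mathsf{back}$.
\item[(e)] If the input head is not at $0$, there are two transitions from $\mathsf{back}$ and one from $\mathsf{back}'$, each moving the input head one step left. Those from $\mathsf{back}$ lead to $\mathsf{back}$ and to $\mathsf{back}'$, and the one from $\mathsf{back}'$ leads to $\mathsf{back}'$. If the input head is at $0$, then both states pass to $\mathsf{start}$.
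\end{enumerate}

A path that avoids the state $\mathsf{start}$ goes through the stages (b)--(e) in order. Within these stages, respectively, the position of the input head increases, that of the clock head increases, the sum of the positions decreases, and the position of the input head decreases. Hence each directed cycle visits $\mathsf{start}$. By (a), it passes through the vertex $o=(\mathsf{start},0)$.

Fix a tuple $w$, and let $m$ be the length of the word read by the input head. The path leaving $o$ is unique until it reaches $\mathsf{back}$, and it simulates the register machine on input $m$. Say that $w$ is \emph{accepted} if this path does reach $\mathsf{back}$. In that case $m\in S$. Conversely, if $m\in S$, then $w$ is accepted provided its other words are long enough.

If $w$ is not accepted, no path returns to $o$. If $w$ is accepted, the path enters $\mathsf{back}$ with the input head at $m$ and the other heads at $0$. There are then $m+1$ ways of returning to $o$: change to $\mathsf{back}'$ at one of the $m$ steps, or do not change at all. By Lemma~\ref{lemma:cyclic},
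\[
\coker M_w\cong
\begin{cases}
\ZZ/m\ZZ&\text{ if $w$ is accepted,}\\
0&\text{ otherwise.}
\end{cases}
\]

Let $T$ be the matrix given by Proposition~\ref{prop:matrix}, and $K$ a field. If $K$ has characteristic $\ell$, then $\kappa(T;K)=|Q|>0$. Otherwise, since the elements of $S$ are prime, $\kappa(T;K)$ is the sum of $\pi(w)$ over the accepted tuples for which $m$ equals the characteristic of $K$. Thus, in all cases, $\kappa(T;K)$ is positive precisely if the characteristic of $K$ belongs to $S$. To conclude, apply Proposition~\ref{prop:group} with $\Gamma_0$ the group $H^k$ of Remark~\ref{rem:Bux}, where $k$ is the number of heads.
\end{proof}

\begin{thebibliography}{AOS2}

\bibitem[AOS1]{AOS1}
G.~Avramidi, B.~Okun, and K.~Schreve, \emph{Mod $p$ and torsion homology growth in nonpositive curvature}, Invent. Math. \textbf{226} (2021), 711--723.

\bibitem[AOS2]{AOS2}
G.~Avramidi, B.~Okun, and K.~Schreve, \emph{Homology growth, hyperbolization, and fibering}, Geom. Topol. \textbf{28} (2024), 303--376.

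\bibitem[Bu]{Bux}
K.-U.~Bux, \emph{Finiteness properties of soluble arithmetic groups over global function fields}, Geom. Topol. \textbf{8} (2004), 611--644.

\bibitem[CD]{CD}
R.~Charney and M.~W.~Davis, \emph{Finite $K(\pi,1)$s for Artin groups}, in: Prospects in topology, Ann. of Math. Stud. \textbf{138}, Princeton Univ. Press, 1995, 110--124.

\bibitem[DL]{DL}
M.~W.~Davis and I.~J.~Leary, \emph{The $\ell^2$-cohomology of Artin groups}, J. London Math. Soc. (2) \textbf{68} (2003), 493--510.

\bibitem[DS]{DS}
W.~Dicks and T.~Schick, \emph{The spectral measure of certain elements of the complex group ring of a wreath product}, Geom. Dedicata \textbf{93} (2002), 121--137.

\bibitem[FHL]{FHL}
S.~P.~Fisher, S.~Hughes, and I.~J.~Leary, \emph{Homological growth of Artin kernels in positive characteristic}, arXiv:2212.03187.

\bibitem[Ge]{Geoghegan}
R.~Geoghegan, \emph{Topological methods in group theory}, Grad. Texts in Math. \textbf{243}, Springer, 2008.

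\bibitem[Gr]{Grabowski}
\L.~Grabowski, \emph{On Turing dynamical systems and the Atiyah problem}, Invent. Math. \textbf{198} (2014), 27--69.

\bibitem[GS]{GS}
\L.~Grabowski and T.~Schick, \emph{On computing homology gradients over finite fields}, Math. Proc. Cambridge Philos. Soc. \textbf{162} (2017), 507--532.

\bibitem[KM]{KM}
P.~H.~Kropholler and A.~Martino, \emph{Graph-wreath products and finiteness conditions}, J. Pure Appl. Algebra \textbf{220} (2016), 422--434.

\bibitem[L\"u]{Lueck}
W.~L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. \textbf{4} (1994), 455--481.

\bibitem[Mi]{Minsky}
M.~L.~Minsky, \emph{Computation: finite and infinite machines}, Prentice-Hall, 1967.

\bibitem[SS]{SS}
J.~C.~Shepherdson and H.~E.~Sturgis, \emph{Computability of recursive functions}, J. Assoc. Comput. Mach. \textbf{10} (1963), 217--255.

\end{thebibliography}

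\end{document}
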